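\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

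\title{Model Reduction of Multi-Agent Systems on Arbitrary Graphs with Optimal
$\cH_2$- and $\cH_\infty$-Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the reduction by clustering of leader-follower networks on arbitrary
connected, weighted, undirected graphs. We show that a network of $N$ identical
passive linear agents with $m$ leaders can be replaced, for any $2m\le k\le N/2$,
by a network of at most $k$ such agents whose disagreement output has relative
error at most $\sqrt{m/(k-m)}$ at every frequency, and hence in both the $\cH_2$-
and the $\cH_\infty$-norm. The bound does not involve $N$, the edge weights, the
Laplacian eigenvalues or the agent dynamics. The reduced graph is computed by a
local algorithm in at most $k$ steps, and synchronization is preserved. The result
is optimal. For single integrators, the worst-case $\cH_\infty$-error of the best
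model with $k$ clusters is exactly $\sqrt{m/k}$, whereas Petrov-Galerkin projection
can have error arbitrarily close to $1$ for every partition. The same reduced graph
gives error bounds of order $\sqrt{m/k}$ for nonlinear incrementally passive agents.
Finally, for arbitrary linear agents that synchronize on an interval containing the
nonzero Laplacian eigenvalues, we obtain bounds that decay as a power of $m/k$,
uniformly in $N$.
\end{abstract}

\section{Introduction}

Thermal and electrical networks, groups of vehicles and many biological systems
consist of a large number of similar units that interact with their neighbors in a
graph. Such a system is called a networked multi-agent system, and its units are
called \emph{agents}. Often only a few of them, the \emph{leaders}, receive inputs
from outside. The cost of simulating or controlling the network grows with the
total number of agents, so one would like to work with a much smaller network that
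responds to these inputs in nearly the same way.

General purpose methods such as balanced truncation~\cite{Ant} come with a priori
error bounds, but their reduced states mix all agents. A Laplacian structure can be
restored afterwards~\cite{CSB}, although the new nodes no longer represent groups
of old ones. \emph{Clustering} keeps this interpretation. The nodes are partitioned
into cells, and each cell becomes one agent of the reduced network. See~\cite{CS}
for a survey.

Error bounds for clustering have been obtained from controllability measures and
Gramians~\cite{IKIA,CKS}, for passive agents on trees~\cite{BSJ}, and recently from
a factorization of the error system~\cite{LZ}. The weights of the reduced graph can
be improved by numerical optimization~\cite{CYRS,SA}. For nonlinear agents there
are clustering heuristics~\cite{BGM} and bounds under a small-gain
condition~\cite{DCS}. For reversible Markov chains, the error of a reduced chain on
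selected states has been bounded by a Nystr\"om approximation error~\cite{FL}. These
bounds are expressed through quantities that depend on the given network, and they
do not say that a small accurate network always exists.

The most explicit results are those of Monshizadeh, Trentelman and
Camlibel~\cite{MTC} and of Jongsma, Mlinari\'c, Grundel, Benner and
Trentelman~\cite{JMGBT}. They bound the error through the sizes of the cells that
contain leaders, provided that the partition is \emph{almost equitable}. A graph
with generic weights has no nontrivial partition of this kind. For other
partitions,~\cite{JMGBT} gives a perturbation bound and points to a priori bounds
as an important problem.

In the present paper we answer the question behind this line of work: how
accurately can \emph{every} network with $m$ leaders be approximated by a network
of $k$ clusters? We use the disagreement output of~\cite{JMGBT}. For passive linear
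agents we construct a reduced network whose transfer function $\hat S$ satisfies
\[
  \nm{S-\hat S}_{\cH_\infty}\le\sqrt{\frac mk},\qquad
  \frac{\nm{S-\hat S}_{\cH_2}}{\nm{S}_{\cH_2}}\le\sqrt{\frac m{k-m}},\qquad
  \frac{\nm{S-\hat S}_{\cH_\infty}}{\nm{S}_{\cH_\infty}}\le\sqrt{\frac m{k-m}}
\]
whenever $2m\le k\le N/2$ (Theorem~\ref{thm:main}). The first bound is exactly
optimal, and the other two are optimal up to a factor that tends to $1$ as
$k/m\to\infty$ (Theorem~\ref{thm:lower}). We also treat general linear agents
(Theorem~\ref{thm:general}) and nonlinear agents (Theorem~\ref{thm:nonlinear}).
To our knowledge, these are the first bounds for clustering that hold on all graphs
and tend to zero with $m/k$, uniformly in the size of the network.

The reduced network keeps fewer than $k$ nodes and merges all others into one cell.
The nodes to keep are found from a discrete obstacle problem. This problem is known
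as the divisible sandpile~\cite{LP} and, in local graph clustering, as flow
diffusion~\cite{FWY}, and we solve it by the pivoting method of~\cite{Cha}. The idea
of splitting a source into a bounded part and the image of a function with small
support was used by Ouyang, Spector and Stockdale~\cite{OSS} to prove weak type
estimates for Riesz transforms; see~\cite{Wan} for graphs. Our new step is to turn
the solution of this static problem into additional edge weights. These form an
absorbing layer that works at all frequencies and for all passive agents at once.
The proof uses a variant of the ground state transform, see e.g.~\cite{KPP}.

The paper is organized as follows. Section~\ref{sec:prelim} collects notation and
standard facts, and Section~\ref{sec:problem} states the problem. In
Section~\ref{sec:partition} we construct the reduced network, and in
Section~\ref{sec:residual} we prove the residual bound on which all our error bounds
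rest. Section~\ref{sec:bounds} contains the $\cH_2$- and $\cH_\infty$-error bounds,
and Section~\ref{sec:lower} the matching lower bounds. Nonlinear agents are treated
in Section~\ref{sec:nonlinear}, and Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}\label{sec:prelim}

For vectors and matrices, $\nm{\cdot}$ is the Euclidean and the spectral norm, and
$\nm{\cdot}_F$ is the Frobenius norm. The vector of ones is $\one$, the indicator
vector of a set $U$ is $\one_U$, and $e_i$ is the $i$th unit vector. A proper
rational matrix $S$ is \emph{stable} if its poles lie in the open left half plane.
We write
\[
  \nm{S}_{\cH_2}^2=\frac1{2\pi}\int_{\R}\nm{S(\ii\omega)}_F^2\,d\omega,\qquad
  \nm{S}_{\cH_\infty}=\sup_{\omega\in\R}\nm{S(\ii\omega)}.
\]

An undirected graph on $\cV=\{1,\dots,N\}$ with weights $a_{ij}=a_{ji}\ge0$ has the
Laplacian $L$ given by $(Lx)_i=\sum_j a_{ij}(x_i-x_j)$. If the graph is connected,
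the eigenvalues of $L$ satisfy $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$.
Moreover, each proper principal submatrix $L_{DD}$ is then a nonsingular M-matrix,
so its inverse has nonnegative entries and a positive diagonal~\cite[Chapter~6]{BP}.

Fix $T>0$ and $\sigma\ge0$. Let $\cS$ be the Hilbert space of square integrable
signals $[0,T]\to\R^r$ with
\[
  \ip{v}{z}=\int_0^T e^{-2\sigma t}\,v(t)^Tz(t)\,dt .
\]
We take $\sigma=0$ for linear agents. The space $\cS^N$ carries the sum of these
inner products, and a matrix $X$ acts on vectors of signals as $X\otimes I_r$. An
agent with a fixed initial state is a map $\Sigma:\cS\to\cS$ from inputs to outputs.

\begin{definition}\label{def:ip}
The agent $\Sigma$ is \emph{incrementally passive}, with index $\alpha\ge0$, if
\[
  \ip{v-v'}{\Sigma v-\Sigma v'}\ge\alpha\nm{\Sigma v-\Sigma v'}^2
  \qquad\text{for all } v,v'\in\cS .
\]
The linear agent $\dot x=Ax+Ev$, $z=Hx$ is called \emph{passive} if $(H,A)$ is
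observable and there is $Q=Q^T>0$ with $A^TQ+QA\le0$ and $QE=H^T$.
\end{definition}

A passive linear agent with $x(0)=0$ is incrementally passive with index $0$,
because $\frac{d}{dt}\frac12x^TQx\le v^Tz$. We will use three elementary facts.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $\Sigma$ is incrementally passive, $z_i=\Sigma v_i$ for all $i$, and
$L$ is the Laplacian of an undirected graph, then $\ip{v}{Lz}\ge0$.
\item[(b)] For a passive linear agent, $A-\lambda EH$ is Hurwitz for all $\lambda>0$.
\item[(c)] Let $F$ and $G$ be stable and real. If their responses from rest satisfy
$\nm{Fu}\le c\nm{Gu}$ in $L_2[0,T]$ for all $u$ and $T$, then
$\nm{F(\ii\omega)\xi}\le c\nm{G(\ii\omega)\xi}$ for all $\omega\in\R$ and all complex
vectors $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\ip{v}{Lz}=\frac12\sum_{i,j}a_{ij}\ip{v_i-v_j}{z_i-z_j}$.

(b) If $(A-\lambda EH)x=sx$ with $x\ne0$, then
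$(\re s)\,x^*Qx\le-\lambda\nm{Hx}^2$. Thus $\re s\ge0$ would give $Hx=0$ and
$Ax=sx$, which contradicts observability.

(c) For $\omega\neq0$, take $u=\re(\xi e^{\ii\omega t})$, divide by $\sqrt T$, and
let $T\to\infty$. The case $\omega=0$ follows by continuity.
\end{proof}

Finally, we recall the two-constants theorem~\cite[Section~4.3]{Ran}. Let $R$ be a
holomorphic matrix function on a domain $\Omega$ with nonpolar boundary, and let
$\mu(\lambda)$ be the harmonic measure at $\lambda$ of a Borel set
$J\subset\partial\Omega$. If $\nm{R}\le c_1$ on $\Omega$, and $\limsup\nm{R}\le c_0$
at each point of $J$, where $c_0\le c_1$, then
\begin{equation}\label{eq:two}
  \nm{R(\lambda)}\le c_0^{\mu(\lambda)}c_1^{1-\mu(\lambda)},\qquad\lambda\in\Omega .
\end{equation}

\section{Problem formulation}\label{sec:problem}

Throughout, the graph is connected and the leaders are the nodes $1,\dots,m$. The
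remaining nodes are the \emph{followers}. Put $M=(e_1\ \cdots\ e_m)$ and
$\chi=M\one$. A network of identical agents $\Sigma$ is described by
\begin{equation}\label{eq:net}
  z_i=\Sigma v_i\quad(i\in\cV),\qquad v=-Lz+Mu,\qquad y=Lz .
\end{equation}
Here $u\in\cS^m$ is the external input, and the output $y$ measures the disagreement
between the agents. For nonlinear agents, our statements apply to any solutions that
exist on $[0,T]$.

For linear agents we consider the more general system
\begin{equation}\label{eq:lin}
  \dot x=(I\otimes A-L\otimes B)x+(M\otimes E)u,\qquad y=(L\otimes H)x,
\end{equation}
and denote its transfer function by $S$. The choice $H=I$ gives the model
of~\cite{JMGBT}. We say that~\eqref{eq:lin} has \emph{passive agents} if $B=EH$ and
$(A,E,H)$ is passive. It is then a special case of~\eqref{eq:net}. Examples are
single integrators ($A=0$, $B=E=H=1$) and oscillators coupled through their
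velocities. The network is \emph{synchronized} if $x_i-x_j\to0$ for $u=0$. This holds
if and only if $A-\lambda B$ is Hurwitz for every nonzero eigenvalue $\lambda$ of
$L$, see~\cite{CS}.

Let $\pi$ be a partition of $\cV$, and let $P$ be its characteristic matrix, whose
columns are the indicator vectors of the cells. Let $\hat L$ be a Laplacian matrix on
the set of cells, and put $\hat M=(P^TP)^{-1}P^TM$. The reduced network is
\begin{equation}\label{eq:red}
  \hat z_i=\Sigma\hat v_i,\qquad \hat v=-\hat L\hat z+\hat Mu,\qquad \hat y=LP\hat z,
\end{equation}
where $i$ ranges over the cells. In the linear case it is
\begin{equation}\label{eq:linred}
  \dot{\hat x}=(I\otimes A-\hat L\otimes B)\hat x+(\hat M\otimes E)u,\qquad
  \hat y=(LP\otimes H)\hat x,
\end{equation}
with transfer function $\hat S$. Each original agent is thus approximated by the
agent of its cell. The \emph{Petrov-Galerkin model} of~\cite{MTC,JMGBT} corresponds to
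$\hat L=L_\pi:=(P^TP)^{-1}P^TLP$, and we denote its transfer function by $S_\pi$.

Our problem is the following. Given $m<k<N$, choose $\pi$ with at most $k$ cells, and
choose $\hat L$, so that synchronization is preserved and the error is bounded by a
function of $m$ and $k$ that is as small as possible. We write
\[
  \delta:=m/k<1 .
\]

\section{Graph partitions and reduction by clustering}\label{sec:partition}

Place one unit of mass on each leader. Let each node hold at most $\delta$ and pass
the excess to its neighbors, in proportion to the edge weights. The nodes that
overflow are the ones we keep. The following lemma is a known property of the
divisible sandpile~\cite{LP,FWY}. We include a constructive proof.

\begin{lemma}\label{lem:sand}
There are a set $D\subset\cV$ that contains the leaders, with $|D|\le k-1$, and a
vector $h\in\R^N$ such that, with $O:=\cV\setminus D$ and $\nu:=\chi-Lh$,
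\begin{equation}\label{eq:sand}
  h_i>0,\quad \nu_i=\delta\quad(i\in D),\qquad\qquad
  h_j=0,\quad 0\le\nu_j\le\delta\quad(j\in O).
\end{equation}
\end{lemma}

\begin{proof}
Start with $D=\{1,\dots,m\}$ and repeat the following step. Solve
$L_{DD}h_D=\chi_D-\delta\one$, put $h=0$ outside $D$, and compute $\nu=\chi-Lh$. If
$\nu_j>\delta$ for some $j\notin D$, add $j$ to $D$. Otherwise stop.

By construction, $\nu=\delta$ on $D$. We show by induction that $h>0$ on $D$ and
$|D|\le k-1$. Initially $h_D=(1-\delta)L_{DD}^{-1}\one>0$ and $m\le k-1$. Suppose that
$j$ is added, giving $D'$ and $h'$. Since $|D'|\le k<N$, the matrix $L_{D'D'}$ is
invertible, and
\[
  L_{D'D'}(h'-h)_{D'}=(\nu_j-\delta)e_j .
\]
Hence $h'\ge h$ and $h'_j>0$.

At any stage where $h>0$ on $D$ and $D\ne\cV$, we have
$\nu_j=\sum_{i\in D}a_{ji}h_i\ge0$ for $j\notin D$. By connectedness, one of these
numbers is positive. As $\one^T\nu=m$, it follows that $\delta|D|<m$, that is,
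$|D|\le k-1$. This completes the induction and shows that the procedure stops.
\end{proof}

\begin{remark}
The procedure takes at most $k-m$ steps and reads only the edges that meet the final
set $D$. If there are $n_D$ such edges and $L_{DD}^{-1}$ is updated by bordering, it
needs $O(k^3+kn_D)$ arithmetic operations.
\end{remark}

From now on, unless stated otherwise, $\pi$ consists of the singletons $\{i\}$,
$i\in D$, and the cell $O$, which gets the label $0$. We put $N_0=|O|$. We add to the
quotient graph an edge of weight $\delta/h_i$ between each $i\in D$ and the node $0$:
\begin{equation}\label{eq:Lhat}
  \hat L:=(P^TP)^{-1}\bigl(P^TLP+K\bigr),\qquad
  K:=\sum_{i\in D}\frac{\delta}{h_i}\,(e_i-e_0)(e_i-e_0)^T .
\end{equation}
The reduced graph has at most $k$ nodes and nonnegative weights. The edges within $D$
keep their weights, and the leaders keep their inputs, since $P\hat M=M$. Neither
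$\pi$ nor $\hat L$ depends on the agents.

\begin{theorem}\label{thm:sync}
If~\eqref{eq:lin} has passive agents, then it is synchronized, and so is the reduced
network~\eqref{eq:linred} defined by~\eqref{eq:Lhat}. Both $S$ and $\hat S$ are stable.
\end{theorem}

\begin{proof}
The matrix $P^TLP+K$ is the Laplacian of a connected undirected graph. Hence $\hat L$
is similar to a positive semi-definite matrix, and its kernel is spanned by $\one$.
Diagonalize $L$ and $\hat L$ and apply Lemma~\ref{lem:basic}(b). The modes of the
eigenvalue $0$ do not appear in the outputs, because $LP\one=L\one=0$.
\end{proof}

\section{Residual bounds}\label{sec:residual}

Take a solution of~\eqref{eq:red}, and copy the signals of each cell to its members.
The result satisfies $(P\hat z)_i=\Sigma(P\hat v)_i$ for all $i\in\cV$, and
\begin{equation}\label{eq:lift}
  P\hat v=-LP\hat z+Mu-d,\qquad d:=(P\hat L-LP)\hat z .
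\end{equation}
It is therefore an exact trajectory of the \emph{original} network, subject to the
disturbance $-d$. We call $d$ the \emph{residual}. It would vanish for the
Petrov-Galerkin model of an almost equitable partition. In this section we show that
it is small on every graph.

Put $p:=P\hat L\hat z=Mu-P\hat v$. Since $\one^TP\hat L=\one^T(P^TLP+K)=0$, we have
\begin{equation}\label{eq:sum}
  \one^Tp=0,\qquad \one^Td=0 .
\end{equation}
We need the following inequality, which involves only the graph.

\begin{lemma}\label{lem:ground}
Let $g\in\cS^N$ vanish on $O$. Define $w_i=g_i/h_i$ for $i\in D$. For $j\in O$, define
$w_j=\nu_j^{-1}\sum_ia_{ji}g_i$ if $\nu_j>0$, and $w_j=0$ otherwise. Then
$(Lg)_j=-\nu_jw_j$ for $j\in O$, and
\begin{equation}\label{eq:ground}
  \sum_{i\in D}\ip{(Lg)_i+\delta w_i}{w_i}\ \ge\
  \frac12\sum_{i\in\cV}(\nu_i+\chi_i)\nm{w_i}^2 .
\end{equation}
\end{lemma}

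\begin{proof}
A node $j\in O$ with $\nu_j=0$ has no neighbor in $D$. The first claim thus follows
from the definition of $w$. Consequently, the left-hand side of~\eqref{eq:ground}
equals $\sum_{i\in\cV}\ip{(Lg)_i+\nu_iw_i}{w_i}$. Since $g_i=h_iw_i$ for all $i\in\cV$
and $Lh+\nu=\chi$, we have
\[
  (Lg)_i+\nu_iw_i=\chi_iw_i+\sum_ja_{ij}h_j(w_i-w_j).
\]
Next we use $\ip{w_i-w_j}{w_i}\ge\frac12(\nm{w_i}^2-\nm{w_j}^2)$ and the symmetry of
the weights:
\[
  \sum_{i,j}a_{ij}h_j\ip{w_i-w_j}{w_i}
  \ge\frac12\sum_i\nm{w_i}^2\sum_ja_{ij}(h_j-h_i)
  =\frac12\sum_i(\nu_i-\chi_i)\nm{w_i}^2 .
\]
Adding $\sum_i\chi_i\nm{w_i}^2$ gives~\eqref{eq:ground}.
\end{proof}

\begin{theorem}\label{thm:res}
Let $\Sigma$ be incrementally passive and let $m<k<N$. Every solution of the reduced
network~\eqref{eq:red}, \eqref{eq:Lhat} satisfies
\[
  \nm{d}\le\sqrt{m/k}\,\nm{u}.
\]
If $2m\le k\le N/2$, then also $\nm{d}\le\sqrt{m/k}\,\nm{p}$.
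\end{theorem}

\begin{proof}
Put $b=\hat v_0$ and $g=P\hat z-\one\hat z_0$, and let $w$ be as in
Lemma~\ref{lem:ground}. Note that $Lg=LP\hat z$. By~\eqref{eq:Lhat},
$p_i=(Lg)_i+\delta w_i$ for $i\in D$, while $p_j=-b$ for $j\in O$. Since $d=p-Lg$,
\begin{equation}\label{eq:d}
  d_i=\nu_iw_i\quad(i\in D),\qquad d_j=\nu_jw_j-b\quad(j\in O).
\end{equation}
By~\eqref{eq:sum}, this implies
\begin{equation}\label{eq:mass}
  \sum_{i\in\cV}\nu_iw_i=N_0b .
\end{equation}

For $i\in D$, the signal $w_i$ is a positive multiple of $\hat z_i-\hat z_0$.
Incremental passivity therefore gives $\ip{b-\hat v_i}{w_i}\le0$. As
$p_i+b=(Mu)_i+b-\hat v_i$, we obtain
\[
  \sum_{i\in D}\ip{p_i+b}{w_i}\le\sum_{i=1}^m\ip{q_i}{w_i}
  \le\frac12\nm{q}^2+\frac12\sum_{i\in\cV}\chi_i\nm{w_i}^2
\]
for each of the two choices $q=u$ and $q=(p_i+b)_{i=1}^m$. Combining this
with~\eqref{eq:ground} yields
\begin{equation}\label{eq:key}
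  \sum_{i\in\cV}\nu_i\nm{w_i}^2\le\nm{q}^2-2\sum_{i\in D}\ip{b}{w_i}.
\end{equation}
We now use, in this order, \eqref{eq:d}, the bound $\nu_i^2\le\delta\nu_i$
with~\eqref{eq:key}, and~\eqref{eq:mass} with $\nu=\delta$ on $D$:
\begin{align*}
  \nm{d}^2
  &=\sum_{i\in\cV}\nu_i^2\nm{w_i}^2-2\sum_{j\in O}\ip{b}{\nu_jw_j}+N_0\nm{b}^2\\
  &\le\delta\nm{q}^2-2\sum_{i\in D}\ip{b}{\delta w_i}
     -2\sum_{j\in O}\ip{b}{\nu_jw_j}+N_0\nm{b}^2\\
  &=\delta\nm{q}^2-N_0\nm{b}^2 .
\end{align*}
The choice $q=u$ proves the first claim. For the other choice, \eqref{eq:sum} gives
\[
  \nm{q}^2\le\nm{p+\one b}^2=\nm{p}^2+N\nm{b}^2 .
\]
If $2m\le k\le N/2$, then $\delta N\le N/2\le N_0$, and the second claim follows.
\end{proof}

\section{$\cH_2$- and $\cH_\infty$-error bounds}\label{sec:bounds}

\subsection{The passive case}

We can now state the main result of this paper.

\begin{theorem}\label{thm:main}
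Assume that~\eqref{eq:lin} has passive agents, and let $m<k<N$. The reduced
network~\eqref{eq:linred}, \eqref{eq:Lhat} has at most $k$ nodes and satisfies
\[
  \nm{S-\hat S}_{\cH_\infty}\le\sqrt{\frac mk}.
\]
If $2m\le k\le N/2$, then for all $\omega\in\R$ and $\xi\in\C^{mr}$,
\begin{equation}\label{eq:rel}
  \bigl\|\bigl(S(\ii\omega)-\hat S(\ii\omega)\bigr)\xi\bigr\|
  \le\sqrt{\frac m{k-m}}\ \nm{S(\ii\omega)\xi}.
\end{equation}
In particular, the relative $\cH_2$- and $\cH_\infty$-errors are at most
$\sqrt{m/(k-m)}$.
\end{theorem}

\begin{remark}
For example, $101m$ nodes suffice for a relative error of $10\%$, however large the
network is. For comparison, the $\cH_\infty$-error formula of~\cite{JMGBT} for single
integrators and almost equitable partitions gives either $0$ or a value of at least
$1/\sqrt2$.
\end{remark}

\begin{proof}
Start both networks from rest, and put
\[
  f:=y-\hat y=L(z-P\hat z),\qquad f':=v-P\hat v .
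\]
By~\eqref{eq:net} and~\eqref{eq:lift}, $f+f'=d$. By linearity,
$(z-P\hat z)_i=\Sigma f'_i$ for all $i$. Lemma~\ref{lem:basic}(a) thus gives
$\ip{f'}{f}\ge0$, and so
\begin{equation}\label{eq:pyth}
  \nm{f}^2+\nm{f'}^2\le\nm{d}^2 .
\end{equation}
By Theorem~\ref{thm:res}, $\nm{f}\le\sqrt\delta\,\nm{u}$.

Next, $y=Mu-v$ and $p=Mu-P\hat v$, so $p=y+f'$. If $2m\le k\le N/2$, the second bound
of Theorem~\ref{thm:res} and~\eqref{eq:pyth} give
\[
  \nm{f}^2\le\delta\bigl(\nm{y}+\nm{f'}\bigr)^2-\nm{f'}^2
  \le\frac{\delta}{1-\delta}\nm{y}^2,
\]
where the last step maximizes over $\nm{f'}$. Both estimates hold for all $u$ and $T$.
Theorem~\ref{thm:sync} and Lemma~\ref{lem:basic}(c) now yield the first claim
and~\eqref{eq:rel}. The $\cH_2$-bound follows by squaring~\eqref{eq:rel}, summing over
the unit vectors $\xi$, and integrating over $\omega$.
\end{proof}

\subsection{The general case}

We now drop all assumptions on the structure of $A$, $B$, $E$ and $H$. We keep the
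partition $\pi$ of Section~\ref{sec:partition}, but use the Petrov-Galerkin model,
because its nonzero Laplacian eigenvalues stay in $[\lambda_2,\lambda_N]$.

\begin{theorem}\label{thm:general}
Let $0<\lambda_-\le\lambda_+$, and assume that $A-\lambda B$ is Hurwitz for all
$\lambda\in[\lambda_-,\lambda_+]$. There are constants $C,\theta>0$, depending only on
$A,B,E,H,\lambda_-,\lambda_+$, with the following property. For every graph with
$\lambda_-\le\lambda_2$ and $\lambda_N\le\lambda_+$, and all $m<k<N$, the
Petrov-Galerkin model of $\pi$ is synchronized and
\[
  \nm{S-S_\pi}_{\cH_\infty}\le C\Bigl(\frac mk\Bigr)^{\theta},\qquad
  \nm{S-S_\pi}_{\cH_2}\le C\sqrt m\,\Bigl(\frac mk\Bigr)^{\theta}.
\]
\end{theorem}

\begin{proof}
Write $\Lambda=[\lambda_-,\lambda_+]$, $V=P(P^TP)^{-1/2}$ and $\bar L=V^TLV$. The
matrix $\bar L$ is similar to $L_\pi$. Since $V^TV=I$ and $\one\in\im V$, the kernel
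of $\bar L$ is spanned by $V^T\one$, and its other eigenvalues lie in $\Lambda$. This
proves synchronization. Define
\[
  R_0(\lambda)=(\lambda I-L)^{-1}-V(\lambda I-\bar L)^{-1}V^T,\qquad
  R(\lambda)=R_0(\lambda)M .
\]
The poles at $0$ cancel. Thus $R_0$ is holomorphic outside $\Lambda$, and
\begin{equation}\label{eq:R0}
  \nm{R_0(\lambda)}\le2/\dist(\lambda,\Lambda),\qquad
  R_0(\lambda)(\lambda I-L)P=0 .
\end{equation}

We first bound $R$ on the imaginary axis. With $\hat L$ from~\eqref{eq:Lhat}, let
$\Delta(s)=(P\hat L-LP)(sI+\hat L)^{-1}\hat M$. This is the transfer function from $u$
to $d$ for single integrators, and it is stable because $(P\hat L-LP)\one=0$. By
Theorem~\ref{thm:res} and Lemma~\ref{lem:basic}(c),
$\nm{\Delta}_{\cH_\infty}\le\sqrt\delta$. Since $P\hat M=M$,
\[
  (\lambda I-L)P(\lambda I-\hat L)^{-1}\hat M=M-\Delta(-\lambda).
\]
By~\eqref{eq:R0}, it follows that $R(\lambda)=R_0(\lambda)\Delta(-\lambda)$. Hence
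$\nm{R(\lambda)}\le2\sqrt\delta/\lambda_-$ for $\lambda\in\ii\R$.

Choose $0<\varepsilon<\lambda_-/2$ such that $A-\lambda B$ is Hurwitz for all complex
$\lambda$ with $\dist(\lambda,\Lambda)\le2\varepsilon$. Let
\[
  \Gamma=\{\lambda:\dist(\lambda,\Lambda)=2\varepsilon\},\qquad
  \Omega=\{\lambda:\re\lambda>0,\ \dist(\lambda,\Lambda)>\varepsilon\}.
\]
The harmonic measure $\mu$ of $\ii\R$ in $\Omega$ is positive and continuous, so
$\theta:=\frac12\min_\Gamma\mu>0$. On $\Omega$ we have $\nm{R}\le2/\varepsilon$.
Therefore~\eqref{eq:two} gives
\[
  \nm{R(\lambda)}\le\frac2\varepsilon\,\delta^{\theta},\qquad\lambda\in\Gamma .
\]

Finally, put $G_\lambda(s)=H(sI-A+\lambda B)^{-1}E$. Diagonalizing $L$ and $\bar L$
and applying Cauchy's formula, we find
\[
  S(\ii\omega)-S_\pi(\ii\omega)
  =\frac1{2\pi\ii}\oint_\Gamma\bigl(LR(\lambda)\bigr)\otimes G_\lambda(\ii\omega)\,d\lambda .
\]
The eigenvalue $0$ lies outside $\Gamma$, but it contributes to neither transfer
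function, since $L\one=0$. The $\cH_2$- and $\cH_\infty$-norms of $G_\lambda$ are
bounded on $\Gamma$. Moreover, $\nm{LR}\le\lambda_+\nm{R}$ and
$\nm{LR}_F\le\sqrt m\,\lambda_+\nm{R}$. Taking norms under the integral completes the
proof.
\end{proof}

\section{Optimality of the error bounds}\label{sec:lower}

In this section the agents are single integrators and $\pi$ is arbitrary. Thus
$S(s)=L(sI+L)^{-1}M$, $\nm{S}_{\cH_\infty}\le1$, and
$S(0)=(I-\frac1N\one\one^T)M$. We allow a very wide class of reduced models. A
\emph{$k$-cluster model} is any stable transfer function $\hat S$ whose columns take
values in $\im LP$, where $P$ is the characteristic matrix of a partition with at most
$k$ cells. This covers every choice of reduced weights, time scales and input matrix.

\begin{theorem}\label{thm:lower}
Let $k\ge2m$ and $\varepsilon>0$.
\begin{enumerate}
\item[(a)] There is a weighted path with $m$ leaders on which every $k$-cluster model
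satisfies $\nm{S-\hat S}_{\cH_\infty}^2\ge m/k-\varepsilon$.
\item[(b)] On the same path, every partition with at most $k$ cells satisfies
$\nm{S-S_\pi}_{\cH_\infty}\ge1-\varepsilon$.
\item[(c)] There is a weighted tree with $m$ leaders on which every $k$-cluster model
satisfies
$\nm{S-\hat S}_{\cH_2}^2\ge\bigl(\frac{m}{k+2m}-\varepsilon\bigr)\nm{S}_{\cH_2}^2$.
\end{enumerate}
Consequently, for $k\ge 2m$,
\[
  \sup_{\text{graphs with $m$ leaders}}\ \ \inf_{\text{$k$-cluster models}}\
  \nm{S-\hat S}_{\cH_\infty}=\sqrt{\frac mk}.
\]
\end{theorem}

\begin{remark}
By part (b), the Petrov-Galerkin model can be essentially no better than the zero
model, whatever the partition. So Theorem~\ref{thm:main} is false without a change of
weights, and the constants in Theorem~\ref{thm:general} must depend on the spectral
interval.
\end{remark}

For the proof we consider trees in which some edges, called \emph{stiff}, have the
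distinct weights $\rho,\rho^2,\rho^3,\dots$ with $\rho>1$, and all other edges have
weight $1$. Given a partition with at most $k$ cells, scan the stiff edges from the
heaviest to the lightest. \emph{Keep} an edge if its ends lie in different cells that
are not yet joined by a chain of kept edges, and \emph{delete} it otherwise. The kept
edges form a forest on the cells, so there are at most $k-1$ of them. Let $\Pi$ be the
orthogonal projector onto the vectors that are constant on each component of the tree
with the deleted edges removed. Note that $\Pi$ does not depend on $\rho$.

\begin{lemma}\label{lem:tree}
Let $k\le N$ and $\eta=2N^3/\rho$. For all $\hat y\in\im LP$ and $y\in\C^N$,
\[
  \nm{\Pi\hat y}\le\eta\nm{\hat y},\qquad
  (1+\eta)\nm{y-\hat y}\ge\nm{\Pi y}-\eta\nm{y}.
\]
\end{lemma}

\begin{proof}
Write $\hat y=Lx$ with $x$ constant on cells. The flow $a_{ij}(x_i-x_j)$ through an
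edge equals the sum of the entries of $\hat y$ on one side of that edge. Its modulus
is therefore at most $\sqrt N\nm{\hat y}$. For a deleted edge, $x_i-x_j$ is a sum of
at most $k-1$ differences across kept edges, each of weight at least $\rho a_{ij}$. So
its flow has modulus at most $k\sqrt N\nm{\hat y}/\rho$.

The sum of $\hat y$ over a component $U$ is the total flow through the deleted edges
that leave $U$. Each deleted edge meets two components, so
$\nm{\Pi\hat y}\le\sum_U|\one_U^T\hat y|\le\eta\nm{\hat y}$. The second claim follows
from $\nm{\Pi y}\le\nm{y-\hat y}+\eta\nm{\hat y}$ and
$\nm{\hat y}\le\nm{y}+\nm{y-\hat y}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In all three parts we first choose $N$ large, and then $\rho$ large.

(a) Take the path $1,2,\dots,N$ with $a_{i,i+1}=\rho^i$. The components are intervals
with at most $k$ nodes. If the component of node $m$ contains $t$ leaders, the other
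$m-t$ leaders lie in components without followers. Hence
\[
  \nm{\Pi\chi}^2\ge m-t+\frac{t^2}k
  =\frac{m^2}k+(m-t)\Bigl(1-\frac{m+t}k\Bigr)\ge\frac{m^2}k .
\]
For the unit vector $\xi=\one/\sqrt m$ we have
$y:=S(0)\xi=(\chi-\frac mN\one)/\sqrt m$, and so $\nm{\Pi y}^2\ge m/k-m/N$. Now apply
Lemma~\ref{lem:tree} with $\hat y=\hat S(0)\xi$.

(b) Let $y=S(0)e_1=e_1-\one/N$ and $\hat y=S_\pi(0)e_1$. In the notation of the proof
of Theorem~\ref{thm:general}, which makes sense for any partition,
$y-\hat y=-LR_0(0)e_1$. Transposing the identity in~\eqref{eq:R0} at $\lambda=0$ gives
$P^T(y-\hat y)=0$.

Let $j$ be the first node whose cell is not a singleton. Then $j\le k$, and
$\hat y_i=y_i$ for $i<j$. Node $j$ shares its cell with some $j'>j$. The edges between
$j+1$ and $j'$ are scanned before the edge $\{j,j+1\}$, so the latter is deleted. Thus
$\{1,\dots,j\}$ is a union of components, and Lemma~\ref{lem:tree} gives
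\[
  \nm{y-\hat y}\ge|y_j-\hat y_j|=\Bigl|\sum_{i\le j}(y_i-\hat y_i)\Bigr|
  \ge1-\frac kN-\sqrt N\,\eta\bigl(1+\nm{y-\hat y}\bigr).
\]

(c) Let the $\ell=N-m$ followers form a path of stiff edges. Join the leaders by edges
of weight $1$ to $m$ followers at mutual distances at least $k$. Then
$\nm{S}_{\cH_2}^2=\frac12\tr(M^TLM)=m/2$. The leaders lie in distinct components
$U_1,\dots,U_m$ with $\sum_j|U_j|\le k+2m$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CS}
  \sum_{j=1}^m\frac1{|U_j|}\ge\frac{m^2}{k+2m}.
\end{equation}

Fix $s=\ii\omega\ne0$ and a leader $j$. As $\rho\to\infty$, the vector
$x=(sI+L)^{-1}e_j$ converges to the solution in which all followers have a common
value $c$. This solution satisfies $(s+1)x_i-c=(e_j)_i$ for $i\le m$, and
$\ell sc+\sum_{i\le m}(c-x_i)=0$. Hence $\beta:=sc=1/(\ell(s+1)+m)$, and
$S(s)e_j=e_j-sx$ converges to
\[
  \frac1{s+1}\bigl(e_j-\beta\chi-\beta(s+1)(\one-\chi)\bigr).
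\]
Both $|\beta|$ and $|\beta(s+1)|$ are at most $1/\ell$, and
$\nm{\Pi e_j}^2=1/|U_j|$. Lemma~\ref{lem:tree} therefore gives
\[
  \liminf_{\rho\to\infty}\ \dist\bigl(S(\ii\omega)e_j,\im LP\bigr)^2
  \ge\frac1{1+\omega^2}\Bigl(\frac1{|U_j|}-\frac{2\sqrt N}{\ell}\Bigr).
\]
Integrate using Fatou's lemma, sum over $j$, and use~\eqref{eq:CS}. For each partition,
the smallest squared relative $\cH_2$-error has lower limit at least
$m/(k+2m)-2\sqrt N/\ell$ as $\rho\to\infty$. There are finitely many partitions, so
(c) follows.

The final statement combines (a) with Theorem~\ref{thm:main}. Graphs with $N\le k$
admit an exact model.
\end{proof}

\begin{remark}
For $m=1$, large weights are not needed in (a). On the unweighted path, a real vector
$x$ with at most $k$ values has $x_j\le x_{j+1}$ for some $j\le k$. The first $j$
entries of $S(0)-Lx$ then sum to at least $1-k/N$, so the error is at least
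$(1-k/N)/\sqrt k$.
\end{remark}

One could also approximate $y$ by a signal that is itself constant on cells, such as
$p=P\hat L\hat z$. By~\eqref{eq:pyth}, our model gives
$\nm{y-p}\le\sqrt{m/k}\,\nm{u}$. The exponent $1/2$ cannot be improved for such outputs
either.

\begin{proposition}
Let $t,q\ge2$ be integers, $m=tq$, and $k=\lfloor q^t/2\rfloor$. There is an unweighted
graph with $m$ leaders on which every stable $\hat S$ with columns in $\im P$, for a
partition with at most $k$ cells, satisfies
$\nm{S-\hat S}_{\cH_\infty}\ge\frac1{10t}\sqrt{m/k}$.
\end{proposition}

\begin{proof}
Arrange the leaders in $t$ groups of size $q$. For each of the $\ell=q^t$ ways of
choosing one leader from every group, create a follower adjacent to the chosen leaders.
Let $W$ be the $\ell\times m$ adjacency matrix between followers and leaders. Let $Z$
be the orthogonal projector onto the vectors in $\R^m$ that sum to zero on each group.
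Then $W^TWZ=q^{t-1}Z$. Using this to solve $(tI+L)X=MZ$, we find that the follower rows
of $S(t)Z=MZ-tX$ are $-\gamma WZ$, where
\[
  \gamma=\frac1{2t+(2-1/t)q^{t-1}}\ge\frac1{4q^{t-1}}=\frac q{4\ell}.
\]
Distinct rows of $WZ$ have squared distance at least $2$. So any $n$ of them have total
squared deviation at least $n-1$ from any common row. Summing over the cells gives
$\nm{S(t)-\hat S(t)}_F^2\ge\gamma^2(\ell-k)$. By the maximum principle in the right
half plane, and since $2k\le\ell\le3k$,
\[
  \nm{S-\hat S}_{\cH_\infty}^2\ge\frac{\gamma^2(\ell-k)}m
  \ge\frac{q^2}{32m\ell}\ge\frac{m}{96t^2k}. \qedhere
\]
\end{proof}

\section{A priori error bounds for nonlinear agents}\label{sec:nonlinear}

Theorem~\ref{thm:res} did not use linearity, so the reduced graph of
Section~\ref{sec:partition} also serves for nonlinear agents. In that case we estimate
the error in the agent outputs. We can also allow the agents to differ from each other,
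if the merged cell is held at the equilibrium $0$.

\begin{theorem}\label{thm:nonlinear}
Let $m<k<N$, and let $\pi$ and $\hat L$ be as in Section~\ref{sec:partition}.
\begin{enumerate}
\item[(a)] Let $\Sigma$ be incrementally passive with index $\alpha\ge0$. Then solutions
of~\eqref{eq:net} and~\eqref{eq:red} with the same input satisfy
\[
  \bigl\|\bigl(I-\tfrac1N\one\one^T\bigr)(z-P\hat z)\bigr\|
  \le\frac1{\alpha+\lambda_2}\sqrt{\frac mk}\,\nm{u},\qquad
  \alpha\nm{z-P\hat z}\le\sqrt{\frac mk}\,\nm{u}.
\]
\item[(b)] Let each node $i$ have its own agent $\Sigma_i$, which is incrementally
passive with index $\alpha>0$ and satisfies $\Sigma_i0=0$. In~\eqref{eq:red}, keep the
agents $\Sigma_i$ for $i\in D$, and replace the equations of node $0$ by
$\hat z_0=\hat v_0=0$. Then again $\alpha\nm{z-P\hat z}\le\sqrt{m/k}\,\nm{u}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Consider agents $\dot x_i=F(t,x_i)+v_i$, $z_i=x_i$, with a common initial state. Assume
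the one-sided Lipschitz condition $(x-x')^T(F(t,x)-F(t,x'))\le c\nm{x-x'}^2$.
Integration by parts shows that Definition~\ref{def:ip} holds with $\alpha=\sigma-c$
whenever $\sigma\ge c$. For contracting agents ($c<0$) we take $\sigma=0$, and the bound
is uniform in $T$. For $c\ge0$, as for FitzHugh-Nagumo oscillators, the choice
$\sigma=c+1/T$ gives
\[
  \nm{x-P\hat x}_{L_2[0,T]}\le Te^{cT+1}\sqrt{m/k}\ \nm{u}_{L_2[0,T]} .
\]
\end{remark}

\begin{proof}
(a) Put $\zeta=z-P\hat z$. By~\eqref{eq:net} and~\eqref{eq:lift},
$v-P\hat v=d-L\zeta$. Incremental passivity at each node gives
\begin{equation}\label{eq:energy}
  \alpha\nm{\zeta}^2+\ip{\zeta}{L\zeta}\le\ip{d}{\zeta}.
\end{equation}
Let $\zeta'=(I-\frac1N\one\one^T)\zeta$. By~\eqref{eq:sum}, the right-hand side equals
$\ip{d}{\zeta'}$. The left-hand side is at least $(\alpha+\lambda_2)\nm{\zeta'}^2$, and
at least $\alpha\nm{\zeta}^2$. Both bounds now follow from Theorem~\ref{thm:res}.

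(b) Put $g=P\hat z$ and $d=Mu-P\hat v-Lg$, and let $w$ be as in Lemma~\ref{lem:ground}.
For $i\in D$ we have $(Lg)_i+\delta w_i=(Mu)_i-\hat v_i$. Also
$\ip{\hat v_i}{w_i}\ge0$, because $\Sigma_i0=0$. Hence~\eqref{eq:ground} gives
\[
  \frac12\sum_i(\nu_i+\chi_i)\nm{w_i}^2\le\sum_{i=1}^m\ip{u_i}{w_i}
  \le\frac12\nm{u}^2+\frac12\sum_i\chi_i\nm{w_i}^2,
\]
so that $\sum_i\nu_i\nm{w_i}^2\le\nm{u}^2$. Now $d_i=\nu_iw_i$ for all $i\in\cV$, and
therefore $\nm{d}^2\le\delta\nm{u}^2$. Since $(P\hat z)_i=\Sigma_i(P\hat v)_i$ at every
node, \eqref{eq:energy} still holds, and the claim follows.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that every leader-follower network of passive agents on an undirected
graph can be reduced by clustering, with an error that depends only on the ratio of the
number of leaders to the number of clusters. A single reduced graph, computed from a
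local obstacle problem, works for all such agents and preserves synchronization. For
single integrators we have determined the best possible worst-case $\cH_\infty$-error
exactly, and the best possible relative $\cH_2$-error asymptotically. The underlying
residual bound also yields error bounds for nonlinear, heterogeneous and non-passive
agents.

Two limitations remain. First, our construction is optimal in the worst case, and on a
particular graph another partition, such as an almost equitable one, may do better.
Second, for non-passive linear agents we have assumed synchronization on a whole
interval of eigenvalues, and we have not determined the best exponent $\theta$ in
Theorem~\ref{thm:general}.

\end{document}
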